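# Reachability in Bidirected Pushdown VASS: One Exponential for Every Two Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pushdown vector addition system with states (PVASS) is *bidirected* if each of its transitions can be undone. Ganardi, Majumdar, Pavlogiannis, Schütze and Zetzsche placed reachability for such systems between TOWER and ACKERMANN, and between P and PSPACE in dimension one. We close these gaps. The problem is TOWER-complete, and in each fixed dimension $d\ge1$ it is $\lfloor d/2\rfloor$-EXPTIME-complete. In particular, it is P-complete with one counter and EXPTIME-complete with two or three.

The upper bounds rest on a tight bound on the counter values that a run needs. In odd dimension we save one more exponential, by a reduction to fixed points of contractions in the maximum norm. The lower bounds use recursive procedures that compute partial injections.

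## 1 Introduction

Pushdown systems model recursion, and vector addition systems with states (VASS) model concurrency by counters that must stay non-negative. For both, the central algorithmic question is whether some run leads from one given configuration to another. This reachability problem becomes much harder to analyse when a stack and counters are present together.

**Pushdown VASS.** A *pushdown VASS* (PVASS) of dimension $d$ has a stack and $d$ counters. Reachability was proved decidable only recently, by Bizière and Czerwiński for one counter [1] and by Guttenberg, Keskin and Meyer in general [8]. It is non-elementary already in fixed dimension [2].

**Bidirectedness.** In a *bidirected* system every transition comes with its reverse, so reachability is an equivalence relation. Such systems serve as overapproximations in program analysis, and Kjelstrøm and Pavlogiannis showed decidability for one counter [11].

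Ganardi, Majumdar, Pavlogiannis, Schütze and Zetzsche [6] treated all dimensions. Their upper bounds are ACKERMANN in general, $\mathsf F_{4d+11}$ in dimension $d$, and PSPACE in dimension one. Their lower bounds are TOWER in general and $k$-EXPSPACE in dimension $2k+6$. To our knowledge these have remained the best bounds. In particular, no elementary algorithm was known for any $d\ge2$.

**Contributions.** We determine the complexity in every dimension. Below, $\exp^k$ is the $k$-fold exponential and $0$-EXPTIME means P.

**Theorem 1.1.** *Reachability in bidirected PVASS is TOWER-complete. For every fixed $d\ge1$, it is $\lfloor d/2\rfloor$-EXPTIME-complete in dimension $d$.*

The theorem holds for both unary and binary updates. It combines three results with the known TOWER-hardness [6] and P-hardness [7]. The first, proved in Section 3, bounds the counters.

**Theorem 1.2.** *If the target of a bidirected PVASS of size $n$ and dimension $d$ is reachable, then some run reaches it with all counters at most $\exp^{O(d)}(n)$. For fixed $d$, the bound is $\exp^{\lceil d/2\rceil}(n^{O(1)})$, and this height is optimal.*

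This gives membership in TOWER, and in $\lfloor d/2\rfloor$-EXPTIME for even $d$. We start from counters that may become negative and impose non-negativity on one counter at a time. The key point is that the configurations which cannot be handled by induction lie on few axis-parallel lines. Two subruns on one line differ by a loop, and bidirectedness makes this loop available lower in the stack.

In odd dimension the counters can be one exponential larger than the running time we aim for. Section 4 shows that they need not be explored.

**Theorem 1.3.** *Reachability in bidirected PVASS of dimension $2k+1$ is in $k$-EXPTIME, for every $k\ge0$.*

Here we cite a recent result: approximate fixed points of contractions in the maximum norm can be found in polynomial time (OpenAI; see Fearnley [5]). For $k\ge1$, a quasi-polynomial algorithm such as that of Soleymani and Farina [21] suffices. Theorems 1.2 and 1.4 use neither. Section 5 supplies the matching lower bounds.

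**Theorem 1.4.** *Reachability in bidirected PVASS of dimension $2k$ is $k$-EXPTIME-hard, for every $k\ge1$.*

**Related work.** The view of reachability as a congruence, computed by saturation with the help of Gröbner bases, comes from [6] and, for VASS, from Mayr and Meyer [16]. The Ackermann bound of [6] arises from a general estimate for ascending chains, which we avoid.

Induction on the set of relevant counters goes back to Rackoff [19]. Leroux adapted it to mutual reachability [15], and Künnemann et al. [12] sharpened it by using a different threshold for each rank of counter. Polynomial time for bidirected pushdown systems with integer counters is due to Ganardi, Majumdar and Zetzsche [7].

Our lower bound follows Lazić and Totzke [13] and [6] in using one pair of complementary counters per exponential. It also uses Post's observation that reverse steps do not help a deterministic system [18]. Addressing a computation table by one counter is familiar from countdown games [9]. Our reduction to a monotone non-expansive map was prompted by OpenAI's quasi-polynomial algorithm for mean-payoff games [17].

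## 2 Preliminaries

**Vectors.** We write $[d]=\{1,\dots,d\}$, $e_i$ for a unit vector, $\mathbf 1$ for the all-ones vector, and $\|x\|$ for the maximum norm. The *box* of $x$ and $y$ consists of the vectors between $\min(x,y)$ and $\max(x,y)$, taken componentwise. For the class TOWER see [20].

**Pushdown VASS.** A PVASS has a finite set $Q$ of states and three sorts of transitions: counter transitions $p\xrightarrow{v}q$ with $v\in\mathbb Z^d$, pushes $p\xrightarrow{\gamma}q$, and pops $p\xrightarrow{\bar\gamma}q$. Transitions acting on both the counters and the stack can be split using fresh states. The system is *bidirected* if its transitions come in pairs $p\xrightarrow{v}q$, $q\xrightarrow{-v}p$ and $p\xrightarrow{\gamma}q$, $q\xrightarrow{\bar\gamma}p$. *Reachability* asks for a run from $(s,0,\varepsilon)$ to $(t,0,\varepsilon)$ along which all counters stay non-negative.

Let $n\ge2$ be the input size, with binary updates. Thus $|Q|,d\le n$ and updates have norm at most $2^n$. For $D\ge n$, we write $\operatorname{poly}(D)$ for $D^{f(d)}$, where $f$ is an explicit elementary function that may change between occurrences.

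**Relaxations.** For $S\subseteq[d]$, let $M_S$ be the set of vectors in $\mathbb Z^d$ that are non-negative on $S$. The elements of $X_S=Q\times M_S$ are *points*. Norms and boxes of points refer to their vectors.

An *$S$-run* starts and ends with empty stack, and only the counters in $S$ must stay non-negative. We write $c\sim_Sc'$ if an $S$-run joins the points $c,c'$, and we abbreviate $\sim_{[d]}$ to $\sim$. The *norm* of a run is the largest absolute counter value on it. Its *$S$-norm* considers only the counters in $S$. Its *diameter* is the largest difference between two values of one counter.

Any two pushes $\hat p\xrightarrow{\gamma}p$ and $\hat q\xrightarrow{\gamma}q$ of the same letter give instances of the *stack rule*:
$$(p,x)\sim_S(q,y)\quad\Longrightarrow\quad(\hat p,x)\sim_S(\hat q,y).$$
We denote an instance by $(c,c')\Rightarrow(\hat c,\hat c')$. The two pushes may coincide.

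Every $S$-run has a *parse tree*. Its leaves are empty runs and counter transitions, its binary nodes are concatenations, and its unary nodes are instances of the stack rule. Hence $\sim_S$ is the least equivalence relation that contains the counter transitions and obeys the stack rule.

**Congruences.** A *congruence* on $X_S$ is an equivalence relation preserved by translation by $M_S$. The relation $\sim_S$ is one. A *chain* for a set $G$ of pairs is a sequence of points in which neighbours form, in some order, an $M_S$-translate of a pair in $G$. Two points are related by the congruence generated by $G$ exactly when a chain joins them.

We need two facts about chains. The first follows from standard properties of Gröbner bases and is proved in Appendix A. The second is Rackoff's bound [19].

**Lemma 2.1.** *Let the pairs in $G$ have norm at most $D\ge n$. If a chain joins $c$ and $c'$, then some such chain stays within distance $\operatorname{poly}(D)$ of their box.*

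**Lemma 2.2.** *Let $G$ consist of pairs over $Q\times\mathbb N^k$ of norm at most $D\ge n$, where $k\le d$. Let $q\in Q$ and $\|u\|\le D$. If a chain leads from $c$ to a point $(q,y)$ with $y\ge u$, then some chain of length $\operatorname{poly}(D)$ leads from $c$ to such a point.*

## 3 Tower upper bound

A *$D$-move* for $S$ is an $S$-run of diameter at most $D$. Write $c\sim_S^Dc'$ if a concatenation of $D$-moves leads from $c$ to $c'$. Every move is a translate of one in which each counter has minimum $0$. So $\sim_S^D$ is a congruence, generated by pairs that are joined by $S$-runs of norm at most $D$.

Call $S$ *$D$-local* if any two points $c\sim_Sc'$ are joined by a concatenation of $D$-moves that stays within distance $D$ of their box.

**Proposition 3.1.** *There are explicit numbers $2^n=D_{-1}\le D_0\le\dots\le D_d$ such that every $k$-element set $S$ is $D_k$-local and*
$$D_k\le\operatorname{poly}\bigl(D_{k-1}\,2^{m_k^2}\bigr),\qquad m_0=m_1=n,\qquad m_k=\operatorname{poly}(D_{k-2})\ \ (k\ge2).$$
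*Moreover, $[d]$ is $\operatorname{poly}(D_{d-1})$-local.*

For fixed $d$, the recurrence gives
$$D_k\le\exp^{\lfloor k/2\rfloor+1}(n^{O(1)}).\tag{1}$$
For arbitrary $d$, it gives $D_k\le\exp^{O(1)}(D_{k-1})$, because $d\le D_{k-1}$. The last sentence of the proposition thus yields both bounds of Theorem 1.2. Their optimality is shown in Section 5.

Storing the bounded counters in the state leaves a pushdown system, for which reachability takes polynomial time. Hence our problem is in TOWER, and in $\lceil d/2\rceil$-EXPTIME for fixed $d$.

We prove the proposition by induction. Fix $S$ with $|S|=k$, assume that sets of size $j<k$ are $D_j$-local, and put $D=D_{k-1}$.

### 3.1 Bounded saturation

The induction hypothesis is used as follows.

**Lemma 3.2.** *Let $\emptyset\ne I\subseteq S$, and let $c,c'\in X_S$ satisfy $c\sim_{S\setminus I}c'$. If all counters in $I$ are at least $D_{k-|I|}$ in both points, then a concatenation of $D$-moves for $S$ joins them within distance $D$ of their box.*

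*Proof.* The run given by locality of $S\setminus I$ keeps the counters in $I$ non-negative. ∎

For $K\ge D$, let $\mathcal R_K$ be the least congruence that contains $\sim_S^D$ and obeys all instances of the stack rule of norm at most $K$. It contains the counter transitions and is contained in $\sim_S$.

**Lemma 3.3.** *If $\mathcal R_K$ equals $\sim_S$, then $S$ is $\operatorname{poly}(K)$-local.*

*Proof.* Build $\mathcal R_K$ from the generators of $\sim_S^D$ by adding conclusions of the stack rule one at a time. All generators have norm at most $K$, so there are at most $\operatorname{poly}(K)$ additions.

Suppose the current generators have $S$-runs of norm at most $\lambda$. By Lemma 2.1, the next premise has a chain of norm $\operatorname{poly}(K)$, so its translation vectors have norm $\operatorname{poly}(K)$. The premise and its conclusion therefore have $S$-runs of norm $\lambda+\operatorname{poly}(K)$. Since this loss is additive, all generators end up with $S$-runs of norm $\operatorname{poly}(K)$. One more application of Lemma 2.1 proves locality. ∎

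### 3.2 Large points

For $0\le j<k$, let $B_j=(\ell_j+1)D_j$, where $\ell_j$ is the bound of Lemma 2.2 for $D_j$. A point of $X_S$ is *large* if, for some $I\subseteq S$ with $|I|\in\{1,2\}$, all its counters in $I$ are at least $B_{k-|I|}$. We call $I$ a *witness*. For $k=0$ no point is large.

Write $c\equiv_Sc'$ if $c\sim_{S\setminus\{i\}}c'$ for all $i\in S$.

**Lemma 3.4.** *If $c,c'$ are large and $c\equiv_Sc'$, then $c\sim_S^Dc'$.*

*Proof.* Let $I,J$ be witnesses for $c,c'$. By symmetry assume $|I|\le|J|$, and put $j=k-|I|$.

By locality, $D_j$-moves for $S\setminus I$ lead from $c$ to a point whose counters in $J\setminus I$ are at least $D_{k-|J|}$, namely $c'$. Apply Lemma 2.2 to the counters in $S\setminus I$. It shows that at most $\ell_j$ moves lead from $c$ to some point $c''$ with the same property.

During these moves, the counters in $I$ stay at least $D_j\ge D_{k-|J|}$. So $c\sim_S^Dc''$, and all counters in $J$ are at least $D_{k-|J|}$ in $c''$. As $c''\sim_{S\setminus J}c'$, Lemma 3.2 gives $c''\sim_S^Dc'$. ∎

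For $S=[d]$, the next lemma is the last sentence of Proposition 3.1.

**Lemma 3.5.** *Let $k\ge1$. There is $L=\operatorname{poly}(D)$ with $L\ge B_{k-1}$ such that $S$ is $L$-local in the PVASS obtained by deleting the counters outside $S$.*

*Proof.* Local runs project to local runs, so the induction hypothesis survives the deletion. We may thus assume that there are no other counters, and we drop the subscript $S$. Put $B=B_{k-1}$, and call a point *big* if its norm is at least $B$. By Lemma 3.4, $\sim$ and $\sim^D$ agree on big points.

We claim that there is $K=\operatorname{poly}(D)$, with $K\ge B$, for which the following holds. If $(q,y)$ is big and $(q,y)\sim c_0$ with $c_0$ not big, then $(q,y)\sim^D(q,y')$ for some $y'$ with $B\le\|y'\|\le K$.

Choose $c_1=(r,x)$ in the $\sim^D$-class of $(q,y)$ minimizing $\sum_j\max(x_j,B)$. Suppose that $x_i\ge B+kD$. Follow the local run for $S\setminus\{i\}$ from $c_1$ to $c_0$, and stop after the first move that ends with counter $i$ below $B$. Each move so far started with counter $i$ at least $B\ge D$, so it is an $S$-run. The $i$-th summand has dropped by at least $kD$, and each other summand has grown by at most $D$. This contradicts minimality, so $\|c_1\|<B+kD$.

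Now pick $j$ with $y_j\ge B$. By Lemma 2.2, $\operatorname{poly}(D)$ many $D$-moves lead from $c_1$ to a point $(q,y')$ with $y'\ge Be_j$. This proves the claim.

By Lemma 3.3, it remains to show that $\mathcal R_K$ obeys every instance $(c,c')\Rightarrow(\hat c,\hat c')$ of the stack rule. Assume $c\mathrel{\mathcal R_K}c'$, so that $\hat c\sim\hat c'$.

- If both points are big, then $\hat c\sim^D\hat c'$.
- If neither is big, the instance has norm at most $K$.
- Otherwise, say only $c'=(q,y)$ is big, and take $y'$ from the claim. Then $c\mathrel{\mathcal R_K}(q,y')$, and hence $\hat c\mathrel{\mathcal R_K}(\hat q,y')$. The big points $(\hat q,y')$ and $(\hat q,y)$ are related by $\sim$, hence by $\sim^D$. ∎

From now on let $Y=Q\times\mathbb N^S$, and write points as $(a,z)$ with $a\in Y$ and $z\in\mathbb Z^{[d]\setminus S}$. Being large depends only on $a$. The *effect* of a run is its change in $z$. Let $a\approx b$ mean that $(a,0)\sim_S(b,z)$ for some $z$. For $k=0$ put $L=D$; the next lemma is then trivial.

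**Lemma 3.6.** *If $(a,0)\sim_S(b,z)$ and $\|a\|,\|b\|\le L$, then these points are joined by an $S$-run of $S$-norm at most $3L$.*

*Proof.* We use induction on the height of a parse tree. Suppose first that all elements of the $\approx$-class of $a$ have norm below $D$. If the root is a leaf, we are done. Otherwise, its children have end points of $S$-norm below $D$, and the induction hypothesis applies to them.

In the remaining case, the class contains some $a_1$ with $D\le\|a_1\|\le2L$. Indeed, take $a$ itself, or the first end point of norm at least $D$ along a sequence of $L$-moves from $a$. Lemma 3.5 gives a run from $a$ via $a_1$ to $b$ of $S$-norm at most $3L$, with some effect $z'$. Then $(a_1,0)\sim_S(a_1,z-z')$. By Lemma 3.2, this loop has an $S$-run of $S$-norm at most $2L+D$. Insert it at $a_1$. ∎

### 3.3 Effects on the integer counters

It remains to control the counters outside $S$. A *line* is a set $\{a+te_i:t\in\mathbb N\}\subseteq Y$, where $i\in S$, counter $i$ of $a$ is zero, and the other counters of $a$ are below $B_{k-2}$. For $k=0$ the lines are the singletons. The lines cover all non-large elements of $Y$. Their number is at most $m=m_k$, where $m_k=nkB_{k-2}^{k-1}$ for $k\ge2$. Put
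$$A=nD(3L+2D+1)^k,\qquad K_0=2^{m^2}A,\qquad K=3K_0,\qquad\mathcal R=\mathcal R_K .$$
By Lemma 3.3, it suffices to show that $\mathcal R$ equals $\sim_S$.

For $a,b\in Y$, define
$$E(a,b)=\{z:(a,0)\mathrel{\mathcal R}(b,z)\},\qquad H(a)=E(a,a).$$
Call $a,b$ *linked* if $E(a,b)\ne\emptyset$. Being linked is a congruence on $Y$. For a linked pair, $E(a,b)$ is a coset of the group $H(a)=H(b)$. Let $\mu(a,b)$ be the least norm in $E(a,b)$. Call $a$ *fat* if it is linked to a large element, and *thin* otherwise.

**Lemma 3.7.** *Let $a$ be fat and linked to $b$. Then $(a,0)\sim_S(b,z)$ implies $z\in E(a,b)$. If $\|a\|,\|b\|\le3L$, then $\mu(a,b)\le A$.*

*Proof.* Let $a$ be linked to a large $a_1$ with witness $I$. We show that
$$E(a,b)=\{z:(a,0)\sim_{S\setminus I}(b,z)\}.$$
The inclusion from left to right is clear. Given $z$ on the right, choose $z_1,z_2$ with $(a,0)\mathrel{\mathcal R}(a_1,z_1)$ and $(b,z)\mathrel{\mathcal R}(a_1,z_2)$. Then $(a_1,z_1)\sim_{S\setminus I}(a_1,z_2)$. By Lemma 3.2 this pair lies in $\mathcal R$, so $z\in E(a,b)$.

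For the bound, take a local run for $S\setminus I$ from $(a,0)$ to some $(b,z)$. Delete every sequence of moves that returns to the same state and the same values on $S$. At most $n(3L+2D+1)^k$ moves remain, and each has an effect of norm at most $D$. ∎

Fix one line through each thin element. The *shape* of a linked pair $(a,b)$ with $a$ thin consists of the line of $a$, the state of $b$, and the difference of their vectors. Two pairs of the same shape are translates along the line, so one of them is an $\mathbb N^S$-translate of the other.

**Lemma 3.8.** *There are at most $m^2$ shapes.*

*Proof.* If $b$ is linked to $b+te_i$ with $t>0$, then it is linked to every $b+jte_i$, and so it is fat. Hence the class of a thin element meets each line at most once and has at most $m$ elements.

Fix a line containing thin elements, and let $a^*$ be the highest of them. Every linked pair $(a,b)$ with $a$ thin on this line translates to a linked pair $(a^*,b^*)$, and $b^*$ determines the shape. So each line contributes at most $m$ shapes. ∎

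The next lemma is the core of the argument. We identify a node of a parse tree with the pair of its end points in $Y$. For a node $u=(a,b)$ we write $H(u)=H(a)$.

**Lemma 3.9.** *In a parse tree of an $S$-run of $S$-norm at most $3L$, every node $v$ is a linked pair with $\mu(v)\le K_0$.*

*Proof.* Assume the statement for all proper descendants of $v$, and consider the subtree at $v$. Its leaves have $\mu\le2^n\le A$. At a binary node, $\mu$ is at most the sum of the values of the children. At a unary node it is at most the value of the child, since the required instance of the stack rule has norm at most $K$. So $v$ is linked, and $\mu(v)\le2K_0$.

Short loops pass from descendants to ancestors:
$$u'\text{ a descendant of }u,\quad h\in H(u'),\quad\|h\|\le K\quad\Longrightarrow\quad h\in H(u).\tag{2}$$
Indeed, the children of a binary node have the same group as the node. At a unary node, apply the stack rule with the same push on both sides.

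We claim that $\mu(u)\le\mu(u')$ whenever a descendant $u'$ of $u$ has the same shape as $u$. If $u$ is the higher translate, then $E(u')\subseteq E(u)$ and we are done. Otherwise $E(u)\subseteq E(u')$. Take $z\in E(u)$ and $z'\in E(u')$ of least norm. Then $z'-z$ lies in $H(u')$ and has norm at most $3K_0=K$. By (2) it lies in $H(u)$. Thus $z'\in E(u)$, which proves the claim.

If $\mu(v)\le A$, there is nothing to prove. Otherwise, descend along $v=u_0,u_1,\dots,u_r$ with $\mu(u_{j+1})\ge\mu(u_j)/2$, and stop at the first node with $\mu(u_r)\le A$. By Lemma 3.7, all earlier nodes are thin and hence have shapes. Let $s_j$ be the number of shapes among $u_0,\dots,u_j$. Induction on $j$ gives
$$\mu(u_j)\ge2^{1-s_j}\mu(v)\qquad(j<r).$$
A new shape costs at most a factor of two, and for a repeated shape the claim compares $u_j$ with an earlier node. Lemma 3.8 now yields $A\ge\mu(u_r)\ge2^{-m^2}\mu(v)$. ∎

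*Proof of Proposition 3.1.* Consider a parse tree as in Lemma 3.9. For each node $u$, let $z_u$ be the actual effect of its subrun, and choose $\zeta_u\in E(u)$ of norm at most $K_0$. Let $H_0(u)$ be the group generated by the elements of $H(u)$ of norm at most $K$. We show by induction that $z_u\in\zeta_u+H_0(u)$.

At a leaf, $z_u-\zeta_u$ lies in $H(u)$ and has norm at most $K$. At an inner node, let $\zeta$ be the sum of the vectors $\zeta_{u'}$ of its children. Then $\zeta\in E(u)$ and $\|\zeta-\zeta_u\|\le K$. By (2), the group $H_0(u')$ of each child is contained in $H_0(u)$. This completes the induction, and so $z_u\in E(u)$.

By Lemma 3.6, $\mathcal R$ therefore contains all pairs of $\sim_S$ of $S$-norm at most $L$. By Lemma 3.5, $\approx$ is generated by pairs of norm at most $L$, so $a\approx b$ implies that $a,b$ are linked.

Now let $(a,0)\sim_S(b,z)$ be arbitrary. If $a$ is fat, the pair is in $\mathcal R$ by Lemma 3.7. Otherwise neither $a$ nor $b$ is large, so both have norm at most $L$ and the pair is again in $\mathcal R$. Thus $\mathcal R$ equals $\sim_S$, and Lemma 3.3 gives $D_k=\operatorname{poly}(K)$. ∎

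## 4 Odd-dimensional pushdown VASS

We now prove Theorem 1.3. Fix $d=2k+1$, and call a quantity *small* if it is at most $\exp^k(n^{O(1)})$. Put $T=B_{d-1}$ and $B=B_{d-2}$, with $B=1$ if $d=1$. By (1), both $B$ and $\log T$ are small. In this section $S=[d]$. We write $\equiv$ for $\equiv_{[d]}$, and a point is *fat* if it is $\sim$-related to a large point.

**Formulas.** By a *formula* we mean an existential Presburger formula of small size, with binary coefficients and a number of variables bounded in terms of $d$. States are encoded as integers. The atoms of a formula cut the space into polynomially many cells, each an integer program in fixed dimension. By Lenstra's algorithm [14], we can thus decide satisfiability and find a solution in small time. The following lemma is proved in Appendix B.

**Lemma 4.1.** *A formula defining $\equiv$ can be computed in small time.*

### 4.1 Merging the fat classes

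Let $c\simeq c'$ mean that $c\sim c'$ or both points are fat. This is an equivalence relation. Call an instance $(c,c')\Rightarrow(\hat c,\hat c')$ of the stack rule *guarded* if $c\equiv c'$.

**Lemma 4.2.** *The relation $\sim$ is the intersection of $\simeq$ and $\equiv$. Moreover, $\simeq$ is the least equivalence relation that relates all large points, contains the counter transitions, and obeys the guarded instances.*

*Proof.* The first statement follows from Lemma 3.4, and it implies that $\simeq$ has the three properties. Let $R$ be another equivalence relation with them. Then $R\cap{\equiv}$ contains the counter transitions and obeys the stack rule, so it contains $\sim$. Since $R$ relates all large points, it contains $\simeq$. ∎

A point is *inner* if all its counters are below $B$. It is a *ray point* with *direction* $i$ if counter $i$ alone is at least $B$. All other points are large.

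A ray point $(q,x)$ is determined by its *kind* $(q,i,x\bmod B)$ and its *level* $\lfloor x_i/B\rfloor-1\in\mathbb N$. The numbers of kinds and of inner points are small. Ray points of level at least $T$ are large; fix one of them and call it $\star$. As in Lemma 3.8, two distinct $\simeq$-related points of the same kind are fat.

The *shift* $c^{+s}=c+sBe_i$ raises the level by $s\ge0$. We shift pairs and relations by shifting both ends. Fatness is preserved by adding vectors of $\mathbb N^d$. For ray points we have
$$c\simeq c'\quad\Longrightarrow\quad c^{+s}\simeq c'^{+s}.\tag{3}$$
This is clear if both points are fat or their directions agree. Otherwise $c^{+s}\sim c'+sBe_i$, which is large for $s\ge1$. So $c^{+s}$ is fat, and by symmetry so is $c'^{+s}$.

### 4.2 The saturation algorithm

The algorithm maintains a set of *marked* inner points, all of which are fat. The other inner points are *active*. Let $\pi$ fix the active points and the ray points, and send all other points to $\star$. Thus $\pi c\simeq c$. The following rules derive pairs of active or ray points and are sound for $\simeq$.

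- **(R1)** Derive $(\pi c,\pi c')$ if $c=c'$, if both are large, or if a counter transition joins them.
- **(R2)** From $(c,c')$ and $(c',c'')$ derive $(c,c'')$.
- **(R3)** From $(\pi c,\pi c')$ derive $(\pi\hat c,\pi\hat c')$, for every guarded instance.

The algorithm also maintains a finite symmetric set $\mathcal K\subseteq{\simeq}$, each pair of which involves an active point. Pairs of two ray points, called *ray pairs*, are treated all at once. For a set $V$ of ray pairs, let $\Psi(V)$ consist of

1. all shifts of the ray pairs derivable in one step from $\mathcal K$, including those given by (R1);
2. the pairs in $V\circ V$;
3. the pairs $\omega^{+s}$ such that (R3) derives the ray pair $\omega$ from a ray pair $\nu$ with $\nu^{+s}\in V$.

The operator $\Psi$ is monotone, preserves symmetry, and satisfies
$$\Psi(V)^{+1}\subseteq\Psi(V^{+1}).\tag{4}$$
Its least fixed point $U$ is therefore an equivalence relation on ray points that is closed under shifts.

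**Lemma 4.3.** *$U$ is contained in $\simeq$.*

*Proof.* Items 1 and 2 are sound by (3) and transitivity. In item 3 we may assume $s\ge1$. Let $(c,c')\Rightarrow(\hat c,\hat c')$ be the guarded instance. None of its four points is active, so those that are not ray points are fat. Recall that $\hat c,\hat c'$ have the same vectors as $c,c'$.

We use the following observation. Suppose that $c$ is a ray point of direction $i$, and that $c^{+s}$, $c'+sBe_i$ and $\hat c'+sBe_i$ are fat. The guard gives $c^{+s}\equiv c'+sBe_i$, so these points are $\sim$-related by Lemma 4.2. The stack rule yields $\hat c^{+s}\sim\hat c'+sBe_i$. Hence $\hat c^{+s}$ is fat.

Up to symmetry there are four cases.

- *Neither $c$ nor $c'$ is a ray point.* The conclusion is $(\star^{+s},\star^{+s})$.
- *Only $c$ is a ray point.* The premise says that $c^{+s}$ is fat. By the observation, so is $\hat c^{+s}$.
- *Both are ray points of the same direction.* The shifted instance is guarded.
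- *Both are ray points, of different directions.* If $c^{+s}\sim c'^{+s}$, apply the stack rule. Otherwise both shifted points are fat. The points $c'+sBe_i$ and $\hat c'+sBe_i$ are large, so the observation shows that $\hat c^{+s}$ is fat. Symmetrically, $\hat c'^{+s}$ is fat. ∎

We start with no marked points and $\mathcal K=\emptyset$, and repeat the following round.

1. Compute a formula for $U$, using Lemma 4.6 below.
2. Find a pair outside $\mathcal K$ that involves an active point and is derivable in one step from $\mathcal K\cup U$. If there is none, stop. Otherwise, add it and its reverse to $\mathcal K$.
3. If $\mathcal K$ pairs an active point with a large point, or with two points of the same kind, then that active point is fat. Mark it and empty $\mathcal K$.

The search in step 2 is a satisfiability test for a formula. Step 3 keeps $\mathcal K$ and the bit lengths of its entries small. Every round enlarges $\mathcal K$ or marks a point, so the number of rounds is small.

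When the algorithm stops, $\mathcal K\cup U$ is closed under (R1)–(R3). For conclusions involving an active point, this is the stopping condition. If the conclusion is a ray pair, then its premises are all in $\mathcal K$ or all in $U$, so it lies in $\Psi(U)=U$. By Lemmas 4.2 and 4.3, the preimage of $\mathcal K\cup U$ under $\pi$ is exactly $\simeq$. We accept if $(s,0)\simeq(t,0)$ and $(s,0)\equiv(t,0)$.

### 4.3 Computing the ray pairs

Iterating $\Psi$ could take about $T$ steps. Instead we use the following result.

**Theorem 4.4** (OpenAI; see [5, Theorem 4.1])**.** *Let $G:[0,1]^N\to[0,1]^N$ be a contraction with factor $\lambda<1$ for the maximum norm, given by an evaluation oracle. A point $x$ with $\|G(x)-x\|\le\epsilon$ can be found with time and number of queries polynomial in $N$ and the encoding lengths of $\lambda$ and $\epsilon$.*

**Corollary 4.5.** *Let $F:\mathbb Z^N\to\{0,\dots,T\}^N$ be monotone, with $F(x+\mathbf 1)\le F(x)+\mathbf 1$. Its greatest fixed point $x^*$ can be computed with time and number of evaluations polynomial in $N$ and $\log T$.*

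*Proof.* Extend $F$ to real vectors by
$$\tilde F(x)=\int_0^1F(\lfloor x+\tau\mathbf 1\rfloor)\,d\tau .$$
On rational inputs this can be evaluated exactly with $N+1$ calls to $F$. The extension is monotone and satisfies $\tilde F(x+r\mathbf 1)\le\tilde F(x)+r\mathbf 1$ for all real $r\ge0$. It is therefore non-expansive.

Put $\eta=1/(8NT^2)$ and $G=(1-\eta)\tilde F+\eta T\mathbf 1$. This is a monotone contraction of $[0,T]^N$; let $\hat x$ be its fixed point. From $G(x^*)\ge x^*$ we get $\hat x\ge x^*$. On the other hand, $F^{NT}(T\mathbf 1)=x^*$ and $\|G-\tilde F\|\le\eta T$. Hence
$$\hat x\le G^{NT}(T\mathbf 1)\le x^*+\tfrac18\mathbf 1 .$$
After rescaling, Theorem 4.4 finds $x$ with $\|G(x)-x\|\le\eta/8$. Then $\|x-\hat x\|\le1/8$, and rounding $x$ gives $x^*$. ∎

**Lemma 4.6.** *A formula for $U$ can be computed in small time.*

*Proof.* Write ray points as $(\alpha,t)$, with kind $\alpha$ and level $t$. The relation $U$ relates all large ray points to $\star$. Since $U$ is closed under shifts, the same holds for any two distinct $U$-related points of the same kind. So a point that is not $U$-related to $\star$ has at most one partner of each kind, and all its partners have level below $T$.

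We encode relations by thresholds, one for each value of each bit of a level difference. Choose $\ell=O(\log T)$ with $2^\ell>2T$. The coordinates are the tuples $(\alpha,\beta,j,b)$, with kinds $\alpha,\beta$, a position $0\le j<\ell$, and a bit $b$. Their number $N$ is small.

For a set $V$ of ray pairs, let $\operatorname{enc}(V)(\alpha,\beta,j,b)$ be the minimum of $T$ and all levels $t$ with the following property: $V$ contains a pair $((\alpha,t),(\beta,t+e))$ such that $|e|>T$ or bit $j$ of $e+T$ equals $b$.

Given $x\in\mathbb Z^N$, say that $(\alpha,t)$ *accepts* $(\beta,t+e)$ if one of the following holds:

- (i) for some $j$, both $x(\alpha,\beta,j,0)\le t$ and $x(\alpha,\beta,j,1)\le t$;
- (ii) $|e|\le T$ and $x(\alpha,\beta,j,b_j)\le t$ for all $j$, where the $b_j$ are the bits of $e+T$.

Let $\operatorname{dec}(x)$ be the set of ray pairs whose two points accept each other. Both maps reverse order, and $V\subseteq\operatorname{dec}(\operatorname{enc}V)$ for every symmetric $V$.

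We claim that $\operatorname{dec}(\operatorname{enc}U)=U$. Let $c=(\alpha,t)$ not be $U$-related to $\star$, so that $t<T$. Every entry $\operatorname{enc}(U)(\alpha,\beta,j,b)\le t$ stems from a pair that shifts to a pair $(c,(\beta,t+e_0))\in U$. Here $e_0$ is unique and $|e_0|\le T$. So (i) fails and (ii) forces $e=e_0$, that is, $c$ accepts only its partners. As any two points related to $\star$ are related to each other, the claim follows.

Let $F=\operatorname{enc}\circ\,\Psi\circ\operatorname{dec}$. This map is monotone. We have
$$\operatorname{dec}(x)^{+1}\subseteq\operatorname{dec}(x+\mathbf 1),\qquad\operatorname{enc}(V^{+1})\le\operatorname{enc}(V)+\mathbf 1 .$$
Together with (4), these give $F(x+\mathbf 1)\le F(x)+\mathbf 1$.

Let $x^*$ be the greatest fixed point of $F$. By the claim, $\operatorname{enc}U$ is a fixed point, so $\operatorname{dec}(x^*)\subseteq U$. Conversely,
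$$\Psi(\operatorname{dec}x^*)\subseteq\operatorname{dec}(F(x^*))=\operatorname{dec}(x^*),$$
so $U\subseteq\operatorname{dec}(x^*)$.

It remains to evaluate $F$. For fixed $\alpha,\beta$, acceptance has the form "$t\ge\theta_1$, or $t\ge\theta_0$ and $e=e_0$", where the second alternative may be absent. Indeed, until (i) holds, only the bit value with the lower threshold is available at each position. Hence $\operatorname{dec}(x)$ is defined by a formula, and by Lemma 4.1 so is $\Psi(\operatorname{dec}x)$. Extracting a bit needs two more variables. Each coordinate of $F(x)$ is then found by binary search in small time. Corollary 4.5 yields $x^*$, and thus a formula for $U$. ∎

This proves Theorem 1.3. For $k\ge1$, a quasi-polynomial function of a small quantity is small, so Theorem 4.4 may be replaced by the algorithm of [21].

## 5 Lower bounds

**Procedures.** We describe bidirected PVASS by recursive procedures. A procedure $\mathsf A$ has finitely many *productions*. Each is a non-empty sequence of *steps*, and a step is a vector or a call of a procedure.

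The PVASS has states $s_{\mathsf A},t_{\mathsf A}$, joined by a fresh path for every production. A vector becomes a counter transition. A call of $\mathsf B$ between path states $q,q'$ becomes two pushes $q\xrightarrow{\gamma}s_{\mathsf B}$ and $q'\xrightarrow{\gamma}t_{\mathsf B}$, with a fresh letter $\gamma$. We add all reverse transitions. Every terminating execution of $\mathsf A$ gives a run from $s_{\mathsf A}$ to $t_{\mathsf A}$. The next lemma provides a converse.

**Lemma 5.1.** *Assign to each procedure $\mathsf A$ a set $\Omega_{\mathsf A}\subseteq\mathbb N^d$ and a partial injection $f_{\mathsf A}$ on $\Omega_{\mathsf A}$. Suppose that whenever a production of $\mathsf A$ is evaluated from left to right on $x\in\Omega_{\mathsf A}$, reading calls of $\mathsf B$ as $f_{\mathsf B}$,*

- *every call of $\mathsf B$ is made on a vector in $\Omega_{\mathsf B}$, and*
- *the evaluation either blocks or returns $f_{\mathsf A}(x)$.*

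*Suppose the same from right to left, with all maps inverted. Then $x\in\Omega_{\mathsf A}$ and $(s_{\mathsf A},x)\sim(t_{\mathsf A},y)$ imply $y=f_{\mathsf A}(x)$.*

*Proof.* Consider runs between states of $\{s_{\mathsf A},t_{\mathsf A}\}$ that start with a vector in $\Omega_{\mathsf A}$. We show by induction on the stack height that such a run applies $f_{\mathsf A}$, its inverse, or the identity, according to its end states.

Cut the run wherever it visits $s_{\mathsf A}$ or $t_{\mathsf A}$ with empty stack. Each piece walks along the path of one production. By induction, each call either returns to the state it left with no effect, or crosses its step and applies the corresponding injection or its inverse. So the vector at each position of the path is the one obtained by evaluating the production from the end where the piece began. The assertion follows. ∎

**Gadget construction.** Given $m$, put $W_j=\exp^j(m)$. We use counters $a_j,b_j$ for $1\le j\le k$, and denote their unit vectors by the same letters. Pair $j$ is *at rest* if $(a_j,b_j)=(W_j,0)$.

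Let $r\in\{2,4\}$, and let $v$ be a vector with entries in $\{-1,0,1\}$ supported on pair $j$. We define a procedure $\mathsf{Add}_j^r(v)$ that adds $r^{W_{j-1}}v$ when all lower pairs are at rest. For $j=1$ it is the single step $r^mv$, with $\Omega=\mathbb N^d$. For $j\ge2$ it has two productions:
$$\mathsf{Add}_{j-1}^2(-b_{j-1})\quad\mathsf{Add}_{j-1}^2(b_{j-1})\quad v$$
and
$$(b_{j-1}-a_{j-1})\quad\underbrace{\mathsf{Add}_j^r(v)\cdots\mathsf{Add}_j^r(v)}_{r\text{ times}}\quad(a_{j-1}-b_{j-1}).$$
Its set $\Omega$ requires that the pairs below $j-1$ are at rest and that $a_{j-1}+b_{j-1}=W_{j-1}$. Its map $f$ adds $r^{a_{j-1}}v$ whenever the result is non-negative.

The first production passes only if $b_{j-1}\ge W_{j-1}$, that is, if $a_{j-1}=0$. The second passes only if $a_{j-1}\ge1$, and it adds $r\cdot r^{a_{j-1}-1}v$. Read backwards, they have the same tests and the opposite effect on pair $j$. So the hypotheses of Lemma 5.1 hold, and induction on $j$ and $a_{j-1}$ shows that $f$ is realized by terminating executions. For unary updates, replace the step $r^mv$ by a chain of $O(m)$ procedures, each calling the next one twice.

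This gadget shows that the height in Theorem 1.2 is optimal. Put $j=\lceil d/2\rceil$, and take the production $\mathsf{Add}_1^2(a_1)\cdots\mathsf{Add}_j^2(a_j)$ followed by the opposite steps in reverse order. It uses $2j-1\le d$ counters and has size $O(m)$. By the proof of Lemma 5.1, every run through it from zero reaches $a_j=\exp^j(m)$.

**Simulating a Turing machine.** We now prove Theorem 1.4. Take a deterministic one-tape machine running in $k$-fold exponential time, and an input $w$. Choose $m\ge|w|+2$, polynomial in $|w|$, such that the machine needs at most $W-3$ steps, where $W=W_k$. We may assume that its head starts on cell $1$, never moves left of it, and signals acceptance by idling there with a fixed symbol $\mathit{acc}$.

Write its configurations one after another in rows of length $W$. This gives a sequence $\sigma_0\sigma_1\cdots\sigma_{W^2}$. The symbols $\sigma_0,\dots,\sigma_{m-1}$ are known, and $\sigma_m,\dots,\sigma_W$ are blank. For $t>W$,
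$$\sigma_t=\delta(\sigma_{t-W-1},\sigma_{t-W},\sigma_{t-W+1})$$
with a fixed function $\delta$. The machine accepts if and only if $\sigma_{W^2-W+1}=\mathit{acc}$.

Write $a,b$ for $a_k,b_k$. While the lower pairs are at rest, $\mathsf{Add}_k^2$ and $\mathsf{Add}_k^4$ change these counters by $W$ and $W^2$. Assuming $a+b=W^2$, we obtain the following macros for $\lambda\le m$ and for $\lambda=W$:

- $\langle\pm\lambda\rangle$ adds $\pm\lambda(a-b)$;
- $[a\ge\lambda]$ subtracts $\lambda$ from $a$ and adds it back;
- $[a\le\lambda]$ adds $\lambda,-W^2,W^2,-\lambda$ to $b$, in this order.

For each symbol $\sigma$ we introduce a procedure $\mathsf{Cell}_\sigma$. Its set $\Omega$ requires that the lower pairs are at rest and that $a+b=W^2$. Its map is the identity restricted to the vectors with $\sigma_a=\sigma$. It has the following productions:

- $[a\ge j]\,[a\le j]$, for every $j<m$ with $\sigma_j=\sigma$;
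- $[a\ge m]\,[a\le W]$, if $\sigma$ is the blank;
- for every triple with $\delta(\alpha,\beta,\gamma)=\sigma$,
$$\langle-W\rangle\,\langle-1\rangle\ \mathsf{Cell}_\alpha\ \langle1\rangle\ \mathsf{Cell}_\beta\ \langle1\rangle\ \mathsf{Cell}_\gamma\ \langle-1\rangle\,\langle W\rangle .$$

In either direction, the last production passes exactly if $a>W$ and the three earlier cells hold $\alpha,\beta,\gamma$. It then restores all counters. So Lemma 5.1 applies, and induction on $a$ provides terminating executions.

The main procedure has $\Omega=\{0\}$. It executes
$$\mathsf{Add}_1^2(a_1)\cdots\mathsf{Add}_{k-1}^2(a_{k-1})\ \mathsf{Add}_k^4(a_k)\ \langle-W\rangle\,\langle1\rangle,$$
calls $\mathsf{Cell}_{\mathit{acc}}$, and undoes the preceding steps in reverse order. It leads from zero to zero if and only if the machine accepts. The system has $2k$ counters and is computable in logarithmic space. This proves Theorem 1.4, and with it Theorem 1.1.

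**Mean-payoff games.** Any polynomial algorithm for one counter also solves mean-payoff games, which explains the role of Theorem 4.4. Take a game with $N$ vertices and replace each weight $w$ by $(N+1)w+1$. Non-negative simple cycles become positive, and negative ones stay negative. Let $W\ge1$ bound the new weights in absolute value.

Give each vertex $v$ a procedure $\mathsf A_v$ with the production $(-2NW)(2NW)$. To an edge from $v$ to $v'$ of weight $w$, associate the sequence $(w)\,\mathsf A_{v'}\,(-w)$. At a vertex of Max, each such sequence is a further production. At a vertex of Min, their concatenation is one. By Lemma 5.1, $\mathsf A_v$ passes on $x$ exactly if Max can drive the counter from $x$ to at least $2NW$ while keeping it non-negative. By positional determinacy [4], this holds for $x=NW$ exactly if Max wins from $v$.

## 6 Conclusion

Reachability in bidirected PVASS is TOWER-complete, and in fixed dimension each pair of counters contributes exactly one exponential. An unpaired counter raises the values a run may need by one exponential, but it leaves the complexity class unchanged.

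Our one-counter algorithm uses a general fixed-point routine, and we have not tried to optimize its degree. A direct combinatorial algorithm would be of interest for program analysis. It would also be worth knowing whether the loop argument of Lemma 3.9 extends to the nested storage mechanisms studied in [7].

## A Additional material for Section 2

*Proof of Lemma 2.1.* We combine Lawrence lifting with the reverse lexicographic order, as in [22]. By translating the coordinates outside $S$, we may assume that all entries of the generators lie in $[0,2D]$. Number the states from $0$ and put $\langle p\rangle=(p,|Q|-1-p)$.

Let $\mathcal H$ be the congruence on $\mathbb N^{2d+2}$ generated by the pairs
$$\bigl((\langle p\rangle,u,v),\ (\langle q\rangle,v,u)\bigr)\qquad\text{for }((p,u),(q,v))\in G .$$
Let $c=(p,x)$ and $c'=(q,y)$, and consider vectors $l\le x,y\le h$ with $l\in M_S$. If
$$(\langle p\rangle,\,x-l,\,h-x)\ \mathrel{\mathcal H}\ (\langle q\rangle,\,y-l,\,h-y),\tag{5}$$
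then a chain joins $c$ and $c'$ between $l$ and $h$. Indeed, each step of $\mathcal H$ preserves both the sum of the first two coordinates and the sum of the last two blocks. Conversely, any chain gives (5) when $l$ is zero on $S$ and sufficiently negative elsewhere, and $h$ is sufficiently large.

It suffices to find $\Delta=\operatorname{poly}(D)$ with the following cancellation property: if $\xi\mathrel{\mathcal H}\xi'$ and $\xi_i,\xi_i'>\Delta$, then $\xi-e_i\mathrel{\mathcal H}\xi'-e_i$. We can then raise $l$ and lower $h$ in (5) until both are within $\Delta$ of the box.

The generators of $\mathcal H$ correspond to homogeneous binomials of degree at most $\delta=|Q|+4dD$. Take the reduced Gröbner basis of their ideal for the graded reverse lexicographic order with variable $i$ last. It consists of homogeneous differences of monomials, and two vectors are $\mathcal H$-related exactly when they have the same normal form [16, 22]. By Dubé's bound [3], its degrees are at most
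$$\Delta=2(\delta^2/2+\delta)^{2^{2d+1}} .$$
In this order, a reduction step never lowers coordinate $i$. If $\xi_i>\Delta$, the same steps therefore apply to $\xi$ and to $\xi-e_i$, and their normal forms differ by $e_i$. This proves the cancellation property. ∎

## B Additional material for Section 4

*Proof of Lemma 4.1.* We construct a formula for $\sim_S$ for every proper subset $S$ of $[d]$, by induction on $|S|$, in the notation of Section 3.

Let $Y_0$ consist of the elements of $Y$ of norm at most $3L$. For $S=\emptyset$ it is $Q$. Otherwise $L\le\operatorname{poly}(D_{d-2})$. So $Y_0$ is small. Restricting the system to $Y_0$ gives a bidirected pushdown system whose transitions carry effects. We compute all its sets of effects in polynomial time (compare [7]).

First, saturation finds the connected pairs $(a,b)$, together with one effect $\zeta(a,b)$ for each. Every new value is a transition label, zero, an earlier value, or a sum of two earlier values. The bit lengths thus stay polynomial.

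Next, consider all possible nodes $(a',b')$ of parse trees, each with its children. The *defect* of such a node is its label if it is a leaf, and otherwise the sum of $\zeta$ over its children, in either case minus $\zeta(a',b')$. Let $\Lambda(a)$ be generated by the defects of the nodes for which $a'$ is reachable from $(a,\varepsilon)$ with some stack content.

Each such defect is the effect of a loop at $a'$. By going to $a'$ and back, it is also the effect of a loop at $a$. Conversely, the effect of a run from $a$ to $b$ is $\zeta(a,b)$ plus the defects in its parse tree. So the effects from $a$ to $b$ form the coset $\zeta(a,b)+\Lambda(a)$. The Hermite normal form [10] gives a basis of $\Lambda(a)$ with at most $d$ vectors.

By Lemma 3.6, the resulting table describes $\sim_S$ exactly on points of $S$-norm at most $L$. It is expressed by a disjunction with $d$ shared existential variables. For $S=\emptyset$ we are done.

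Otherwise, the thin elements are non-large and thus have norm at most $L$. By Lemma 3.5, a non-large element is fat exactly if it reaches a large element within $Y_0$: follow $L$-moves up to the first large end point. So we can list the thin elements, and fatness has a quantifier-free definition.

By Lemma 3.4, $c\sim_Sc'$ holds if and only if the table relates $c$ and $c'$, or both points are fat and $c\equiv_Sc'$. The induction hypothesis defines $\equiv_S$. Since $d$ is fixed, the resulting formula has small size and a bounded number of variables. Finally, $\equiv$ is the conjunction of the formulas for the sets $[d]\setminus\{i\}$. ∎
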